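\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\RCAo}{\mathsf{RCA}_0^{\omega}}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\EW}{\mathsf{EXT}(\omega^*)}
\newcommand{\EE}{\mathsf{EXT}(\eta)}
\newcommand{\SEL}{\mathsf{SEL}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}

\begin{document}
\title{Linear extensions and the Big Five of Reverse Mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

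\begin{abstract}
Two classical refinements of Szpilrajn's theorem state that a well-founded partial order has a well-ordered linear extension, and that a scattered partial order has a scattered linear extension. Their place in \emph{Reverse Mathematics} has been open since the work of Downey, Hirschfeldt, Lempp, and Solomon in 2003, the natural candidates being $\ACA$ and $\ATR$ respectively. We show that \emph{neither} theorem is equivalent to one of the Big Five: for every non-computable set, both hold in an $\omega$-model omitting that set. Hence the first theorem lies strictly between $\WKL$ and $\ACA$. The second is provable in $\ATR$ without additional induction and is equivalent to $\ATR$ over $\ACA$, although it does not imply $\ACA$. Its uniform third-order version implies $\ATR$ outright.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Short summary}
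Every partial order can be extended to a linear order. One can often preserve a finiteness property in doing so, as in the following theorems, which go back to Bonnet and Pouzet and to Galvin and McKenzie (see \cite{BP}).

\begin{princ}[$\EW$]
Every countable well-founded partial order has a well-ordered linear extension.
\end{princ}

\begin{princ}[$\EE$]
Every countable scattered partial order has a scattered linear extension.
\end{princ}

The aim of this paper is to locate these theorems relative to the Big Five of Reverse Mathematics (RM for short). We show that neither implies $\ACA$, while $\ACA+\EE$ is exactly $\ATR$. We discuss earlier work and our method in Section \ref{aim}, and collect the necessary background in Section \ref{prelim}.

\subsection{Aim and motivation}\label{aim}
The RM of the above principles was initiated by Downey, Hirschfeldt, Lempp, and Solomon in \cite{DHLS}. To our knowledge, the best results to date are as follows.
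\begin{itemize}
\item The principle $\EW$ is provable in $\ACA$, implies $\WKL$, and is not provable in $\WKL$ (\cite{DHLS}).
\item The principle $\EE$ is not provable in $\WKL$ (\cite{DHLS}). Montalb\'an proved it in $\ATR$ plus $\Sigma^1_1$-induction (\cite{Mon06}).
\item J.\ Miller showed that $\EE$ implies $\WKL$ over $\RCA$, and implies $\ATR$ over $\Sigma^1_1\text{-}\mathsf{AC}_0$ (see \cite{Mon06}).
\end{itemize}
This leaves open whether $\EW$ is equivalent to $\ACA$, and whether $\EE$ is equivalent to $\ATR$; see also \cite[Ch.\ 10]{Hir} and \cite{Mon11}. We answer both questions in the negative. In more detail, we prove the following.
\begin{itemize}
\item For every non-computable set $C$, there is an $\omega$-model of $\RCA+\EW+\EE$ that does not contain $C$ (Theorem \ref{main}).
\item The system $\ATR$ proves $\EE$ (Corollary \ref{upper}).
\item Over $\ACA$, the principle $\EE$ is equivalent to $\ATR$ (Theorem \ref{equiv}).
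\item Over Kohlenbach's base theory $\RCAo$, a functional witnessing $\EE$ yields Kleene's quantifier $\exists^2$, and hence $\ATR$ (Theorem \ref{uniform}).
\end{itemize}

Our uniform result uses the method of Normann and Sanders in \cite{NS}. They split a proof in two: either all functions are continuous, or a discontinuity supplies the Turing jump in the form of $\exists^2$. Each case then receives its own argument. They also observe that a theorem can behave very differently in the two cases. For instance, Cousin's lemma is weak in isolation, but yields $\ATR$ given $\exists^2$ and some induction (\cite[\S2.6]{NS}).

We apply this case distinction as it stands in Section \ref{kleene}. Elsewhere, it has parallels in second-order arithmetic, with the jump in the role of $\exists^2$. Our results show that $\EE$ has the same double nature as Cousin's lemma. For $\EW$, we make a similar distinction one order at a time: either some descending sequence fails to compute the jump, or all of them compute it, and we use the latter fact to build a linear extension. Inside that proof, a descending sequence either converges in every coordinate, or its failure to converge computes the jump.

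Few classical theorems are known to occupy these positions. Day found a recurrence theorem strictly between $\WKL$ and $\ACA$ (\cite{Day}). Barnes, Goh, and Shore found theorems that are weak over $\RCA$ but reach hyperarithmetic analysis over $\ACA$ (\cite{BGS}).

\subsection{Preliminaries}\label{prelim}
We list the results we use (Section \ref{facts}) and introduce some definitions (Section \ref{defs}).

\subsubsection{Some known results}\label{facts}
We assume familiarity with RM as in \cite{Sim}. Only Section \ref{kleene} uses the higher-order framework of \cite{Koh05}. We write $\Phi_e$ for the $e$-th Turing functional, and we use the following facts.
\begin{enumerate}
\item[(F1)] If $A\not\leq_T Z$, then every non-empty $\Pi^0_1(Z)$ class in $2^\N$ has a member $X$ with $A\not\leq_T Z\oplus X$ (\cite{JS}).
\item[(F2)] If $C\not\leq_T Z$, then there is $G\geq_T Z$ with $G'\equiv_T G\oplus C$ (\cite{PR}, relativised).
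\item[(F3)] The system $\ATR$ proves open determinacy, and $\WKL$ is equivalent to $\Sigma^0_1$-separation over $\RCA$ (\cite[V.8 and IV.4.4]{Sim}).
\item[(F4)] Over $\RCAo$, the negation of $(\exists^2)$ implies that every $\Psi:\N^\N\to\N^\N$ is continuous (\cite[\S3]{Koh05}). Given weak K\"onig's lemma, a continuous $\Psi$ has a modulus of uniform continuity on $2^\N$ (\cite[Prop.\ 4.10]{Koh02}).
\end{enumerate}

\subsubsection{Some definitions}\label{defs}
First of all, the domain of a partial order $P$ is a subset of $\N$. We say `numerically' when we refer to the usual order of $\N$. The order $P$ is \emph{well-founded} if it has no infinite descending sequence, and \emph{scattered} if there is no strictly increasing map $\Q\to P$.

A \emph{dense family} in $P$ is a family $(x_\rho)_{\rho\in2^{<\N}}$ such that $x_\tau<_Px_\rho$ whenever $\rho0\subseteq\tau$, and $x_\tau>_Px_\rho$ whenever $\rho1\subseteq\tau$. In $\RCA$, a dense family yields a strictly increasing map $\Q\to P$.

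Secondly, unless stated otherwise, a \emph{tree} is a subset of $(\N\times\{0,1\})^{<\N}$ closed under initial segments. We read an entry $(x,i)$ as a question $x$ with answer $i$. Paths are infinite, and $*$ denotes concatenation.

\begin{defi}
Let $R$ be a tree.
\begin{itemize}
\item A \emph{selector} is a function $s$ assigning an answer $s(v,x)\in\{0,1\}$ to every node $v$ and question $x$.
\item A path $d=((x_n,i_n))_{n\in\N}$ \emph{obeys} $s$ if $i_n=s(d\restriction n,x_n)$ for all $n$. It \emph{eventually obeys} $s$ if this holds for all but finitely many $n$.
\item A \emph{split} of $R$ is a pair $(v,x)$ such that $v*(x,0)$ and $v*(x,1)$ are in $R$.
\item A \emph{splitting scheme} in $R$ is a family $((v_\rho,x_\rho))_{\rho\in2^{<\N}}$ of splits such that $v_{\rho i}$ extends $v_\rho*(x_\rho,i)$ for all $\rho$ and $i$.
\end{itemize}
\end{defi}

\begin{princ}[$\SEL$]
For every tree $R$, either there is a splitting scheme in $R$, or there is a selector that no path through $R$ obeys.
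\end{princ}

\section{Main results}

\subsection{Introduction}
We proceed as follows.
\begin{itemize}
\item In Section \ref{sel}, we derive $\EE$ from $\SEL$, and hence from $\ATR$.
\item In Section \ref{atr}, we obtain the reversal to $\ATR$ in the presence of the jump.
\item In Section \ref{kleene}, we show that the uniform version supplies the jump itself.
\item In Section \ref{beyond}, we construct models of $\EE$ and $\EW$ in which the jump is absent.
\end{itemize}

\subsection{From selectors to linear extensions}\label{sel}
The following proof is an effective version of the classical argument, which repeatedly removes initial and final segments (see \cite{BP}).

\begin{thm}[$\RCA$]\label{selext}
The principle $\SEL$ implies $\EE$.
\end{thm}
\begin{proof}
Let $P$ be scattered. Put $P_\emptyset:=P$ and
\[
P_{u*(x,0)}:=\{p\in P_u:p<_Px\},\qquad P_{u*(x,1)}:=\{p\in P_u:p>_Px\}.
\]
Let $R$ be the tree of those $u=((x_n,i_n))_{n<k}$ with $x_n\in P_{u\restriction n}$ for all $n<k$. The questions in a splitting scheme in $R$ would form a dense family in $P$. Hence, $\SEL$ provides a selector $s$ that no path through $R$ obeys.

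First of all, we define sets $Q_u\subseteq P_u$ for certain nodes $u$, starting with $Q_\emptyset:=P$. Given $Q_u$, run through $x=0,1,2,\dots$. Whenever $x$ belongs to what remains of $Q_u$, remove a \emph{block} with \emph{pivot} $x$ as follows.
\begin{itemize}
\item If $s(u,x)=0$, remove the \emph{left} block of all remaining $p\leq_Px$.
\item If $s(u,x)=1$, remove the \emph{right} block of all remaining $p\geq_Px$.
\end{itemize}
Let $Q_{u*(x,s(u,x))}$ be this block without its pivot.

We order $Q_u$ by listing the left blocks in order of removal, followed by the right blocks in reverse order of removal. The pivot comes last in a left block and first in a right block, and the rest of each block is ordered recursively. A pivot is numerically least in its block, so $p$ becomes a pivot after at most $p+1$ levels. Thus, $p$ and $q$ are compared by a finite computation on the elements $\leq\max(p,q)$, and the resulting linear order $\prec$ exists.

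To see that $\prec$ extends $P$, let $p<_Pq$ lie in different blocks of $Q_u$. If the block of $p$ is removed first, it is a left block, as it omits $q$. If the block of $q$ is removed first, it is a right block. In both cases $p\prec q$. The pivots are also placed correctly.

Secondly, suppose $f:\Q\to(P,\prec)$ is strictly increasing, and that $Q_u$ contains $f(q)$ and $f(r)$ with $q<r$. Since $Q_u$ is $\prec$-convex, it contains $f(t)$ for all $t\in[q,r]$. Let $t$ be the midpoint, and let $x$ be the pivot of the block of $f(t)$. Depending on whether this block is left or right, $f$ maps $[q,t]$ or $[t,r]$ into at most $x+1$ blocks. Among $2x+3$ points of that interval, two are mapped to non-pivots of the same block. Hence, a search finds $y$ such that $Q_{u*(y,s(u,y))}$ contains two values of $f$. Primitive recursion now yields a path through $R$ that obeys $s$, a contradiction.
\end{proof}

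\begin{cor}\label{upper}
The system $\ATR$ proves $\SEL$ and $\EE$.
\end{cor}
\begin{proof}
Given a tree $R$, let player I ask questions and let player II answer them. Player II wins if the play leaves $R$. This game is determined by (F3). A winning strategy for II is a selector that no path through $R$ obeys. A winning strategy for I, played against all finite sequences of answers, is a splitting scheme.
\end{proof}

\subsection{An equivalence for arithmetical transfinite recursion}\label{atr}
First of all, we associate a partial order to any tree $R$. The idea is that a linear extension must compare two incomparable points, and we place further points below the lower one and above the higher one. Gadgets of this kind underlie the lower bounds in \cite{DHLS} and Miller's theorem.

A \emph{move} is a triple $(x,i,\delta)$ with $x\in\N$ and $i,\delta\in\{0,1\}$, and an \emph{end symbol} is a pair $(x,i)$. We order these symbols as a disjoint union of the three-element chains
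\[
(x,i,0)<(x,i)<(x,1-i,1).
\]
A finite string $w$ of moves is \emph{legal} if deleting the third components yields a node $\overline w\in R$. The order $P(R)$ consists of the strings $w*t$ where $w$ is legal and $t$ is an end symbol. Two distinct elements are compared by their first differing symbols, and they are incomparable if those symbols are.

\begin{lem}[$\RCA$]\label{gadget}
If $P(R)$ is not scattered, then there are $u$ and $x$ such that both $u*(x,0)$ and $u*(x,1)$ lie on paths through $R$.
\end{lem}
\begin{proof}
Let $f:\Q\to P(R)$ be strictly increasing. For $q<r$, let $w(q,r)$ be the longest common initial segment of $f(q)$ and $f(r)$, which is a legal string of moves. For $t\in[q,r]$, the string $f(t)$ extends $w(q,r)$. Its next symbol is weakly increasing in $t$, and so ranges over a single three-element chain. Among any four points of $[q,r]$, two therefore share the next symbol. Iterating this by primitive recursion shows that $\overline{w(q,r)}$ lies on a path through $R$.

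Now choose $q<r$ such that $w:=w(q,r)$ has least length. Then every $f(t)$ extends $w$, and the next symbol is a weakly increasing non-constant function of $t\in\Q$. It takes its least value on an initial segment of $\Q$ and its greatest value on a final segment. Each of these two values is shared by distinct elements, so both are moves. They are thus of the form $(x,i,0)$ and $(x,1-i,1)$. By the previous paragraph, $\overline w*(x,i)$ and $\overline w*(x,1-i)$ lie on paths.
\end{proof}

Secondly, we extract the combinatorial content of $\EE$ needed for reversals.

\begin{lem}[$\RCA+\EE$]\label{errors}
Let $(T_n^0,T_n^1)_{n\in\N}$ be subtrees of $\N^{<\N}$ such that, for each $n$, at most one of $T^0_n,T^1_n$ has a path. Then there is a sequence $(G_k)_{k\in\N}$ in $2^\N$ for which there is no sequence $((n_k,p_k))_{k\in\N}$ with each $p_k$ a path through $T_{n_k}^{G_k(n_k)}$.
\end{lem}
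\begin{proof}
Let $R$ consist of the nodes $((x_j,i_j))_{j<k}$ in which each $x_j$ codes a tuple $\langle n_j,\sigma^j_0,\dots,\sigma^j_{j-1}\rangle$ with the following properties: $\sigma^j_l\in T_{n_l}^{i_l}$ has length $j$, and it extends $\sigma^{j-1}_l$ if $l<j-1$. A path through $R$ yields a path through $T_{n_l}^{i_l}$ for each $l$. Hence, $P(R)$ is scattered by Lemma \ref{gadget}. Let $\prec$ be a scattered linear extension.

For legal $w$, let $g(w,x)$ be the $i$ such that $w*(x,i)\prec w*(x,1-i)$. For this $i$, all elements extending $w*(x,i,0)$ are $\prec$-below $w*(x,i)$, and all elements extending $w*(x,i,1)$ are $\prec$-above it. If $k$ codes a pair $(w,\vec\sigma)$ with $w$ legal, put $G_k(n):=g(w,\langle n,\vec\sigma\rangle)$. Let $G_k$ be zero otherwise.

Suppose $((n_k,p_k))_{k\in\N}$ is as in the lemma. We define $w_\rho$ and $k_\rho$ by recursion on $\rho\in2^{<\N}$, starting with $w_\emptyset:=\emptyset$. Let $\vec\sigma_\rho$ list the strings $p_{k_{\rho\restriction l}}\restriction|\rho|$ for $l<|\rho|$, and put
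\[
k_\rho:=(w_\rho,\vec\sigma_\rho),\quad x_\rho:=\langle n_{k_\rho},\vec\sigma_\rho\rangle,\quad i_\rho:=g(w_\rho,x_\rho),\quad w_{\rho\delta}:=w_\rho*(x_\rho,i_\rho,\delta).
\]
Since $p_{k_\rho}$ is a path through $T^{i_\rho}_{n_{k_\rho}}$, every $w_\rho$ is legal. The elements $w_\rho*(x_\rho,i_\rho)$ then form a dense family for $\prec$, a contradiction.
\end{proof}

We note that the lemma yields Miller's result that $\EE$ implies $\WKL$. Indeed, given disjoint $\Sigma^0_1$-classes $X_0,X_1$, let the paths through $T_n^i$ be the constant sequences whose value witnesses $n\in X_{1-i}$. If no $G_k$ separates $X_0$ from $X_1$, an unbounded search produces the forbidden sequence.

Thirdly, we obtain the announced equivalence.

\begin{thm}[$\ACA$]\label{equiv}
The principles $\ATR$, $\SEL$, and $\EE$ are equivalent.
\end{thm}
\begin{proof}
By Section \ref{sel}, it suffices to derive $\ATR$ from $\EE$. Fix a well-order $\alpha$ and an arithmetical formula $\theta$, and suppose there is no $\theta$-hierarchy along $\alpha$. We view hierarchies as binary functions on pairs $n=(m,\beta)$ with $\beta\in\alpha$. For such $n$, consider the statement
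\begin{center}
\emph{there is a $\theta$-hierarchy $Y$ up to and including $\beta$ with $Y(n)=1-i$.}
\end{center}
By the normal form theorem (\cite[V.1.4]{Sim}), there are trees $T^i_n$ whose paths code such a $Y$ together with Skolem functions for its defining property. The least Skolem functions are uniformly arithmetical in $Y$. Hierarchies are unique (\cite[V.2.3]{Sim}), so Lemma \ref{errors} applies and provides $(G_k)_{k\in\N}$.

No $G_k$ is a $\theta$-hierarchy along $\alpha$. Let $\beta_k$ be the least level at which $G_k$ violates the recursion, and let $n_k=(m,\beta_k)$ be the first violation at this level. Correcting level $\beta_k$ and discarding the higher levels, we obtain a hierarchy $Y_k$ up to and including $\beta_k$ with $Y_k(n_k)=1-G_k(n_k)$. This yields a path $p_k$ through $T_{n_k}^{G_k(n_k)}$. All of this is arithmetical, uniformly in $k$. Hence, the sequence $((n_k,p_k))_{k\in\N}$ exists, contradicting the lemma.
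\end{proof}

\subsection{Uniformity and Kleene's quantifier}\label{kleene}
The previous proof needs the jump. We now show that the uniform version of $\EE$ provides it, by the method of \cite{NS}. The next theorem should be compared with Theorem \ref{main}.

\begin{thm}[$\RCAo$]\label{uniform}
Suppose there is $\Psi:\N^\N\to\N^\N$ that maps every scattered partial order to a scattered linear extension. Then $(\exists^2)$ and $\ATR$ hold.
\end{thm}
\begin{proof}
If $(\exists^2)$ holds, then so does $\ACA$, and Theorem \ref{equiv} applies. It remains to refute the other case, so assume $\neg(\exists^2)$. We have $\WKL$ by Section \ref{atr}. By (F4), there is $h$ with $h(k)\geq k$ such that, for a partial order $P$ on $\N$, the restriction of $\Psi(P)$ to $[0,k]$ only depends on the restriction of $P$ to $[0,h(k)]$.

We build $P$ by primitive recursion, treating the strings $\tau\in2^{<\N}$ in order of length. At stage $\tau$, the order is defined on an initial segment of $\N$, and points $x_\rho,y_\rho$ have been named for all earlier $\rho$. Take the next two numbers $a<b$ and make them incomparable. Put both below $x_\rho$ when $\rho0\subseteq\tau$ and above $y_\rho$ when $\rho1\subseteq\tau$, with no other relations to earlier points. Declare the numbers in $(b,h(b)]$ isolated. This determines how $\Psi(P)$ compares $a$ and $b$, as we may evaluate $\Psi$ on the present order padded with isolated points. Name the lower one $x_\tau$ and the higher one $y_\tau$.

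Let $R$ be the tree with the single path $(0,0),(0,0),\dots$, and let $w_\rho$ be the string of moves $(0,0,\rho(l))$ for $l<|\rho|$. The map $x_\rho\mapsto w_\rho*(0,0)$, $y_\rho\mapsto w_\rho*(0,1)$ is an isomorphism from the non-isolated part of $P$ to a suborder of $P(R)$. Thus, $P$ is a partial order, and it is scattered by Lemma \ref{gadget}. However, $(x_\rho)_{\rho\in2^{<\N}}$ is a dense family in $\Psi(P)$, a contradiction.
\end{proof}

\subsection{Beyond the Big Five}\label{beyond}

\subsubsection{Introduction}
From now on we work in ordinary mathematics and fix a non-computable set $C$. A set $X$ is \emph{safe} if $C\not\leq_TX$. We first build an ideal of safe sets that contains everything it safely can. We then show that it satisfies $\SEL$ (Section \ref{scat}) and $\EW$ (Section \ref{wf}).

\begin{lem}\label{closed}
There is a countable Turing ideal $\cS$ of safe sets such that, for every $X\in\cS$ and every formula $\varphi(X,W)$ of second-order arithmetic with parameter $C$, one of the following holds.
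\begin{itemize}
\item There is $W\in\cS$ with $\varphi(X,W)$.
\item There is $Z\in\cS$ such that $Z\oplus W$ is unsafe for every $W$ with $\varphi(X,W)$.
\end{itemize}
Here, $\varphi$ is evaluated in the full model, not in $\cS$.
\end{lem}
\begin{proof}
We build safe sets $\emptyset=Z_0\leq_TZ_1\leq_T\cdots$ and let $\cS$ be the ideal they generate. At stage $n$, we consider a pair $(\varphi,X)$ with $X\leq_TZ_n$, arranged so that every pair is eventually considered. If some $W$ with $\varphi(X,W)$ makes $Z_n\oplus W$ safe, put $Z_{n+1}:=Z_n\oplus W$. Otherwise, put $Z_{n+1}:=Z_n$.
\end{proof}

We fix such an $\cS$. By (F1), every non-empty $\Pi^0_1(X)$ class with $X\in\cS$ has a member in $\cS$.

\subsubsection{Scattered orders}\label{scat}
We do not try to find selectors that are truly obeyed by no path. It suffices that the paths which do obey them are unsafe.

\begin{defi}
A \emph{witness} for a tree $R$ is a set $W$ computing a selector $s$ such that $W\oplus d$ is unsafe for every path $d$ through $R$ that eventually obeys $s$. A tree in $\cS$ is \emph{small} if it has a witness in $\cS$, and \emph{large} otherwise. We write $R[v]$ for the tree of nodes of $R$ comparable with $v$, and for $R\in\cS$ we put
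\[
L(R):=\{v\in R: R[v]\text{ is large}\}.
\]
\end{defi}

Subtrees in $\cS$ of small trees are small. Hence $L(R)$ is a tree, though it need not belong to $\cS$. Finite trees are small. A tree in $\cS$ without splits is also small, since a selector can always give an answer that leaves the tree.

The next lemma is the heart of the matter: it replaces $L(R)$ by a tree in $\cS$. The labels in the proof are inspired by Kumabe--Slaman forcing (\cite{SS99}). The treatment of several candidates at once follows \cite{SeS,DJ}, and the coding of oracles into columns is a standard device.

\begin{lem}\label{key}
Let $R,X\in\cS$ with $R$ a tree, and let $u_1,\dots,u_m\in L(R)$. Let $\cT$ be a $\Pi^0_1(X)$ class of subtrees of $R$ with $L(R)\in\cT$. Then there is $S\in\cT\cap\cS$ such that $S[u_j]$ is large for all $j$.
\end{lem}
\begin{proof}
Suppose not, and write $L:=L(R)$ and $R_j:=R[u_j]$. By Lemma \ref{closed}, there is $Z\in\cS$ computing $R\oplus X$ such that no $R_j$ has a witness $W$ with $Z\oplus W$ safe. We obtain a contradiction by building witnesses
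\[
W_j=Z\oplus s_j\oplus\gamma_j\oplus E_j\qquad(1\leq j\leq m)
\]
for the trees $R_j$, at least one of which is safe. Here $s_j$ is a selector, $\gamma_j$ labels nodes by finite binary strings, and $E_j\subseteq\N\times\N$. Outside $R_j$, the selector is zero and the labels are empty.

\smallskip

First of all, we describe the \emph{data} for side $j$ at a stage of the construction. They consist of a tree $D_j\subseteq R_j$, all values of $s_j$ and $\gamma_j$ at nodes of $D_j$, and an initial finite list of columns of $E_j$. The data belong to $\cS$ and satisfy the following.
\begin{enumerate}
\item[(I1)] The label of every node in $D_j\cap L$ is an initial segment of $C$.
\item[(I2)] Every path through $D_j$ that eventually obeys $s_j$ computes $C$ together with one of the columns defined so far.
\end{enumerate}
We start with $D_j=\{\emptyset\}$, answer zero, the empty label, and no columns. Columns that are never defined are empty. We use two operations.
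\begin{itemize}
\item To \emph{absorb} a small tree $S\subseteq R_j$, choose a witness $W\in\cS$ with selector $s$. On $S\setminus D_j$, let $s_j$ agree with $s$ and let all labels be empty. Make $W$ the next column of $E_j$, and replace $D_j$ by $D_j\cup S$.
\item To \emph{mark} at stage $n$, add to $D_j$ all immediate successors in $R_j$ of its nodes. Each new node receives answer zero and the label $C\restriction n$.
\end{itemize}
Both operations preserve (I1). They also preserve (I2). Indeed, marking adds no paths, and a new path through $D_j\cup S$ lies in $S\setminus D_j$ from some point on.

\smallskip

Secondly, we describe stage $n$. We begin by marking on every side. Next, if the $n$-th node $v$ of $R$ is not in $L$, we absorb $R[v]\cap R_j$ on every side $j$. Finally, we consider the $n$-th tuple $(e_1,\dots,e_m)$ of indices and ensure that
\begin{equation}\label{req}
\Phi_{e_j}^{W_j}\neq C\quad\text{for some }j.
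\end{equation}
A \emph{guess} for side $j$ specifies finitely many values of $s_j,\gamma_j,E_j$ that are not yet defined. It is \emph{compatible} with a tree $S$ if every label it gives to a node of $S$ is empty. We say that $S$ \emph{accepts} $(k,i)$ if, for some $j$, the data for side $j$ and some guess compatible with $S$ yield a computation $\Phi_{e_j}^{W_j}(k)=i$.

Let $Y\in\cS$ compute $Z$ and the present data. Acceptance is $\Sigma^0_1$ in $S\oplus Y$. By compactness, the set $G$ of pairs accepted by \emph{all} members of $\cT$ is c.e.\ in $Y$. Since $Y$ is safe, $G$ is not the graph of $C$. This leaves two cases.

In the first case, $G$ contains some $(k,i)$ with $i\neq C(k)$. Then $L$ accepts $(k,i)$, say via a guess for side $j$. We make this guess permanent. That is, we add its nodes and their initial segments to $D_j$, define all columns up to the last one it mentions, and fill the remaining values there with zeros and empty labels. Compatibility with $L$ preserves (I1). As only finitely many nodes are added, (I2) is preserved too. Clearly, \eqref{req} holds.

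In the second case, $(k,C(k))\notin G$ for some $k$. The members of $\cT$ that do not accept $(k,C(k))$ form a non-empty $\Pi^0_1(Y)$ class, so there is such a member $S\in\cS$. By assumption, some $S[u_j]=S\cap R_j$ is small, and we absorb it on side $j$. All nodes of $S$ whose label on side $j$ was undefined now have the empty label. Hence, any computation from the final $W_j$ arises from the data before absorption and a guess compatible with $S$. No such computation gives the value $C(k)$ on input $k$, and \eqref{req} holds.

\smallskip

Thirdly, we verify that $W_j$ is a witness for $R_j$. Marking ensures that every node of $R_j$ enters $D_j$. Let $d$ be a path through $R_j$ that eventually obeys $s_j$. If $d$ is a path through $D_j$ at some stage, then $W_j\oplus d$ computes $C$ by (I2).

Otherwise, all nodes of $d$ lie in $L$, because $R[v]\cap R_j$ is absorbed for every $v\in R\setminus L$. By (I1), all labels along $d$ are initial segments of $C$. Moreover, at stage $n$ the first node of $d$ outside $D_j$ receives the label $C\restriction n$. So $W_j\oplus d$ again computes $C$.

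Finally, if every $W_j$ computed $C$, some tuple would violate \eqref{req}. Thus, some $W_j\geq_TZ$ is safe, contradicting the choice of $Z$.
\end{proof}

\begin{thm}\label{selS}
Every large tree has a splitting scheme in $\cS$. Hence, $\cS$ satisfies $\SEL$.
\end{thm}
\begin{proof}
Let $R$ be large and fix $Z\in\cS$. By Lemma \ref{closed}, it suffices to build a splitting scheme $f$ in $R$ with $Z\oplus f$ safe.

A \emph{finite scheme} of depth $n$ is defined like a splitting scheme, but only for $|\rho|<n$. Its \emph{ends} are the nodes $v_\rho*(x_\rho,i)$ with $|\rho|=n-1$; the only end of the empty scheme is the root. A finite scheme \emph{lies in} a tree if its ends do. A \emph{condition} is a pair $(F,S)$ where $S\in\cS$ is a subtree of $R$ and $F$ is a finite scheme lying in $L(S)$. Conditions are extended by extending $F$ and shrinking $S$. We start with $(\emptyset,R)$ and alternate the following two steps.

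First of all, we can increase the depth of $F$. Indeed, let $u$ be an end of $F$, and suppose $L(S)$ has no split $(v,x)$ with $v\supseteq u$. The subtrees of $S$ without such a split form a $\Pi^0_1(S)$ class containing $L(S)$. For every member $S'\in\cS$ of this class, $S'[u]$ has no splits and is small. This contradicts Lemma \ref{key}. Hence, we may choose a split of $L(S)$ above each end.

Secondly, we can ensure $\Phi_e^{Z\oplus f}\neq C$ for a given $e$. If some $F'\supseteq F$ lying in $L(S)$ gives a convergent computation $\Phi_e^{Z\oplus F'}(k)\neq C(k)$, we pass to $(F',S)$. Otherwise, let $\cT$ be the class of subtrees $S'\subseteq S$ with the following property:
\begin{center}
\emph{no two extensions of $F$ lying in $S'$ give convergent computations\\ of $\Phi_e$, relative to $Z$, with the same input and different outputs.}
\end{center}
This is a $\Pi^0_1(Z\oplus S)$ class containing $L(S)$. Lemma \ref{key}, applied to the ends of $F$, provides $S'\in\cT\cap\cS$ such that $(F,S')$ is a condition, and we pass to it. All finite parts of $f$ extending $F$ then lie in $S'$. So if $\Phi_e^{Z\oplus f}$ is total, it is computable from $Z\oplus S'$ by a search, and therefore differs from $C$.

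The union $f$ of the finite schemes is as required. For the last sentence of the theorem, note that a small tree has a selector in $\cS$ that is obeyed by none of its paths in $\cS$, since all sets in $\cS$ are safe.
\end{proof}

\subsubsection{Well-founded orders}\label{wf}
First of all, we show that a linear order can be coarsened so that its descending sequences all approach one prescribed cut. For a total preorder $\sqsubseteq$, we call $d$ \emph{strictly descending} if $d_j\not\sqsubseteq d_{j+1}$ for all $j$.

\begin{lem}\label{coarse}
Let $A\not\leq_TZ$, let $\trianglelefteq$ be a $Z$-computable linear order on $X$, and let $J$ be a non-empty proper initial segment. There is a total preorder $\sqsubseteq$ on $X$ with the following properties.
\begin{enumerate}
\item[(a)] If $x\trianglelefteq y$, then $x\sqsubseteq y$. If $x\sqsubseteq y$ and $y\in J$, then $x\in J$.
\item[(b)] The set $Z\oplus{\sqsubseteq}$ does not compute $A$.
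\item[(c)] For every strictly $\sqsubseteq$-descending sequence $d$, the set $X\setminus J$ is c.e.\ in $Z\oplus d$.
\end{enumerate}
\end{lem}
\begin{proof}
For a family $\cF$ of initial segments, let $x\sqsubseteq_\cF y$ mean that every member of $\cF$ containing $y$ also contains $x$. This is a total preorder that contains $\trianglelefteq$. A segment is \emph{principal} if it has a largest element.

We build a family in stages. At each stage, we have a finite family $\cF$ with $A\not\leq_TZ\oplus\bigoplus\cF$, and points $a\in J$ and $b\notin J$. We promise that all segments added later belong to the class $\cI$ of initial segments that contain $a$ and omit $b$. The point $a$ only moves up and $b$ only moves down. We start with the empty family and any such $a,b$.

At stage $e$, we first deal with the number $e$. If $e\in J$, we replace $a$ by the larger of $a$ and $e$, and add the principal segment it generates. If $e\in X\setminus J$, we replace $b$ by the smaller of $b$ and $e$.

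Next, say that $I\in\cI$ \emph{accepts} $(k,i)$ if there is a finite family $\cG\subseteq\cI$ of principal segments such that $\Phi_e$, with oracle $Z\oplus{\sqsubseteq_{\cF\cup\cG\cup\{I\}}}$, outputs $i$ on input $k$. By compactness, the pairs accepted by all $I\in\cI$ form a set that is c.e.\ in $Z\oplus\bigoplus\cF$. This set is not the graph of $A$, so one of the following cases applies.

In the first case, some $(k,i)$ with $i\neq A(k)$ is accepted by all of $\cI$. In particular, $J$ accepts it, say via $\cG$. Let $H\subseteq X$ be a finite set containing $a$, $b$, and all points queried in the computation. Replace $a$ by the largest element of $H\cap J$ and $b$ by the least element of $H\setminus J$. Add $\cG$ and the principal segment generated by the new $a$. This segment and all later ones have the same trace on $H$ as $J$, so the computation is preserved.

In the second case, some $(k,A(k))$ is not accepted by all of $\cI$. By (F1), there is $I\in\cI$ that does not accept it and satisfies $A\not\leq_TZ\oplus\bigoplus\cF\oplus I$. We add $I$. On any finite set containing $a$ and $b$, each later segment has the same trace as a principal member of $\cI$. Hence, the final preorder cannot make $\Phi_e$ output $A(k)$ on input $k$.

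Let $\cF_\infty$ be the final family and put ${\sqsubseteq}:={\sqsubseteq_{\cF_\infty}}$. Item (b) has been arranged, and (a) holds because $J$ is a union of members of $\cF_\infty$.

For (c), note that each $x\in J$ is omitted by only finitely many members of $\cF_\infty$, and each $y\in X\setminus J$ belongs to only finitely many. If $d$ is strictly descending, there are pairwise distinct $I_j\in\cF_\infty$ with $d_{j+1}\in I_j$ and $d_j\notin I_j$. The point $d_j$ is omitted by all $I_l$ with $l\geq j$, so $d_j\notin J$. A point $y$ that is $\trianglelefteq$-below all $d_j$ belongs to all $I_j$, so $y\in J$. Thus, $X\setminus J=\{y\in X:(\exists j)(d_j\trianglelefteq y)\}$.
\end{proof}

Secondly, we show that linear extensions can preserve the property that all descending sequences compute a given c.e.\ set. The coordinates $c_i$ in the proof are a variant of the Kierstead--Rosenstein extension (see \cite{DHLS}).

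\begin{thm}\label{preserve}
Let $A$ be c.e.\ in $Z$ with $A\not\leq_TZ$. Let $P$ be a $Z$-computable partial order such that $A\leq_TZ\oplus f$ for every descending sequence $f$ in $P$. Then there are $Y\geq_TZ$ with $A\not\leq_TY$ and a $Y$-computable linear extension $\prec$ of $P$ such that $A\leq_TY\oplus d$ for every $\prec$-descending sequence $d$.
\end{thm}
\begin{proof}
The letters $\sigma,\tau$ denote finite descending sequences in $P$. We say that $\tau$ \emph{$e$-denies} $k$ if $\Phi_e^{Z\oplus\tau}(k)$ converges to $0$. Enumerate all pairs $(\sigma,e)$. If $(\sigma,e)$ is the $i$-th pair, let $J_i$ be the set of $p\in P$ such that
\begin{center}
\emph{some $\tau\supseteq\sigma$ with all entries $\geq_Pp$ $e$-denies an element of $A$.}
\end{center}
The sets $J_i$ are downward closed and uniformly c.e.\ in $Z$.

\smallskip

First of all, we attach a preorder to each $J_i$. Let $X$ be the disjoint union of the orders $\{i\}\times P$ and an antichain indexed by $\N$. Let $J\subseteq X$ consist of the sets $\{i\}\times J_i$ and the copy of $A$ in the antichain. Let $J^{(t)}$ be the downward closure of the elements enumerated into $J$ by stage $t$.

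The linear extensions of $X$ in which every $J^{(t)}$ is an initial segment form a $\Pi^0_1(Z)$ class. This class is non-empty: order the points by the least $t\leq\infty$ with $x\in J^{(t)}$, and break ties by any linear extension. By (F1), it has a member $\trianglelefteq$ such that $Z\oplus{\trianglelefteq}$ does not compute $A$. Apply Lemma \ref{coarse} relative to $Z\oplus{\trianglelefteq}$, and put $Y:=Z\oplus{\trianglelefteq}\oplus{\sqsubseteq}$. Then $A\not\leq_TY$.

Write $p\sqsubseteq_iq$ for $(i,p)\sqsubseteq(i,q)$, and let $[p]_i$ be the equivalence class of $p$ under this preorder. We have the following.
\begin{enumerate}
\item[(P1)] If $p\leq_Pq$, then $p\sqsubseteq_iq$.
\item[(P2)] If $[p]_i=[q]_i$ and $q\in J_i$, then $p\in J_i$.
\item[(P3)] Every strictly $\sqsubseteq_i$-descending sequence computes $A$ together with $Y$.
\end{enumerate}
For (P3), note that an enumeration of $X\setminus J$ yields one of the complement of $A$.

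\smallskip

Secondly, we define $\prec$. For $p\in P$, let $c_i(p)$ be the numerically least $c$ with
\[
p\leq_Pc,\qquad [c]_i=[p]_i,\qquad\text{and, if }i>0,\quad c<_Pc_{i-1}(p).
\]
Once $c_i(p)=p$, we put $c_l(p):=\infty$ for all $l>i$. Until then, $p$ itself is a candidate. So the finite values are distinct numbers $\leq p$, and the last of them is $p$. We order $P$ lexicographically by the sequences
\[
\big([p]_0,\ c_0(p),\ [p]_1,\ c_1(p),\ \dots\big),
\]
comparing classes by $\sqsubseteq_i$ and the values $c_i$ as in $\omega+1$. Distinct points have distinct sequences, so $\prec$ is a $Y$-computable linear order.

To see that it extends $P$, let $q<_Pp$ and consider the first coordinate where they differ. If it is a class, then $q\prec p$ by (P1). If it is $c_i$, then either $c_i(p)=\infty$, or $c_i(p)$ is a candidate for $c_i(q)$. In both cases $c_i(q)<c_i(p)$, so $q\prec p$.

\smallskip

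Thirdly, let $d$ be $\prec$-descending, and suppose some coordinate of $d_j$ fails to converge as $j\to\infty$. The first such coordinate is eventually weakly decreasing and changes infinitely often. It cannot be a value $c_i$, as $\omega+1$ is well-ordered. So $Y\oplus d$ computes a strictly $\sqsubseteq_i$-descending sequence for some $i$, and $A\leq_TY\oplus d$ by (P3).

\smallskip

Finally, suppose all coordinates converge, and put $f(i):=\lim_jc_i(d_j)$. Every $f(i)$ is finite, since $d$ would otherwise be eventually constant. Hence, $f$ is descending in $P$, and for each $i$ we have
\begin{equation}\label{limit}
d_j\leq_Pf(i)\quad\text{and}\quad[d_j]_i=[f(i)]_i\qquad\text{for all large }j.
\end{equation}
Let $U$ be the upward closure of the range of $f$. Every finite descending sequence in $U$ has a proper extension in $U$. We claim that there are $\sigma$ in $U$ and $e$ such that:
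\begin{enumerate}
\item[($\alpha$)] no $\tau\supseteq\sigma$ in $U$ $e$-denies an element of $A$,
\item[($\beta$)] every $k\notin A$ is $e$-denied by some $\tau\supseteq\sigma$ in $U$.
\end{enumerate}
If not, we build an infinite descending sequence $g$ in $U$ by finite extensions. At step $e$, let $\sigma$ be the part built so far. If $(\alpha)$ fails, we pass to a sequence that $e$-denies an element of $A$. If $(\beta)$ fails, some $k\notin A$ will never be $e$-denied. In both cases $\Phi_e^{Z\oplus g}\neq A$. Then $A\not\leq_TZ\oplus g$, contrary to the assumption on $P$, and the claim follows.

Let $(\sigma,e)$ be the $i$-th pair. Since $U$ is upward closed, $(\alpha)$ implies $U\cap J_i=\emptyset$. In particular, $f(i)\notin J_i$. By \eqref{limit} and (P2), there is $j_0$ with $d_j\notin J_i$ for all $j\geq j_0$. We now have, for all $k$, that $k\notin A$ if and only if
\begin{center}
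\emph{for some $j\geq j_0$, some $\tau\supseteq\sigma$ with all entries $\geq_Pd_j$ $e$-denies $k$.}
\end{center}
The forward direction follows from $(\beta)$ and \eqref{limit}. The converse holds because $d_j\notin J_i$. So the complement of $A$ is c.e.\ in $Z\oplus d$, and $A\leq_TY\oplus d$.
\end{proof}

\begin{cor}\label{wfS}
The ideal $\cS$ satisfies $\EW$.
\end{cor}
\begin{proof}
Let $P\in\cS$ have no descending sequence in $\cS$. By Lemma \ref{closed}, there is $Z_0\in\cS$ computing $P$ such that $Z_0\oplus f$ is unsafe for every descending sequence $f$.

Fix any $Z\in\cS$. By (F2), there is $G\geq_TZ\oplus Z_0$ with $G'\equiv_TG\oplus C$. A set that computes $G$ is therefore unsafe if and only if it computes $G'$. Apply Theorem \ref{preserve} with oracle $G$ and $A=G'$. This yields a safe $Y\geq_TZ$ such that
\begin{center}
\emph{$Y$ computes a linear extension of $P$, and $Y\oplus d$ is unsafe\\ for every descending sequence $d$ in this extension.}
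\end{center}
As $Z$ was arbitrary, Lemma \ref{closed} provides $Y\in\cS$ with the centred property. The associated extension belongs to $\cS$ and has no descending sequence in $\cS$.
\end{proof}

\subsubsection{The classification}
We can now collect our results.

\begin{thm}\label{main}
For every non-computable set $C$, there is an $\omega$-model of $\RCA+\EW+\EE$ that does not contain $C$. In particular, this theory does not prove $\ACA$.
\end{thm}
\begin{proof}
The ideal $\cS$ omits $C$. It satisfies $\EE$ by Theorems \ref{selS} and \ref{selext}, and $\EW$ by Corollary \ref{wfS}. For the last sentence, take $C=\emptyset'$.
\end{proof}

\begin{cor}
Over $\RCA$, we have the following.
\begin{itemize}
\item The principle $\EW$ lies strictly between $\WKL$ and $\ACA$.
\item The principle $\EE$ lies strictly between $\WKL$ and $\ATR$, and is incomparable with $\ACA$.
\item The system $\ATR$ is equivalent to $\ACA+\EE$.
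\end{itemize}
\end{cor}
\begin{proof}
The first item combines Theorem \ref{main} with the results of \cite{DHLS} listed in Section \ref{aim}. The other two follow from Section \ref{atr} and Theorem \ref{main}, since $\ACA$ does not prove $\ATR$.
\end{proof}

\begin{rem}
By Lemma \ref{closed}, the ideal $\cS$ also satisfies every $\Pi^1_2$-principle that admits cone avoidance, such as Ramsey's theorem for pairs (\cite{SeS}). Adding such principles to $\EW+\EE$ therefore still does not yield $\ACA$. We have not determined whether $\EE$ implies $\EW$ over $\RCA$, nor the first-order consequences of either principle.
\end{rem}

\end{document}
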